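\documentclass{article}

\usepackage{amsthm, amsmath, amssymb, fullpage}

\title{A Simpler Constant Factor Approximation\\ for Capacitated $k$-Center with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pint}{\mathbb{Z}_{\ge 0}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\fullsup}{\textsc{Capacitated} $k$-\textsc{supplier with Outliers}}
\newcommand{\fullcen}{\textsc{Capacitated} $k$-\textsc{center with Outliers}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
In the capacitated $k$-center problem with outliers one opens $k$ facilities and assigns
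$p$ clients to them, respecting the capacities and minimizing the longest connection.
Cygan and Kociumaka~[STACS'14] gave a $25$-approximation, with ratios $23$ and $13$ for
uniform hard and uniform soft capacities. Their proof builds a structure called a skeleton
and invokes the tree rounding theorem of An, Bhaskara and Svensson~[arXiv'13].

We give a short proof that needs neither. The skeleton is replaced by a prefix of the list
of facilities sorted by capacity, and the tree rounding theorem by one maximum-weight
matching. Only textbook facts on linear programs and bipartite matchings are assumed.
The ratios also improve, to $17$ for arbitrary hard or soft capacities and to $9$ for
uniform soft capacities.
\end{abstract}

\section{Introduction}

The $k$-center problem asks for $k$ points of a finite metric space such that the largest
distance from any point to the chosen ones is as small as possible. It has a classical
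$2$-approximation~\cite{Gonzalez,HS}, and much of the later work concerns two extensions.

The first extension limits the number of clients of each center. Constant ratios for
\emph{uniform} capacities are due to Bar-Ilan, Kortsarz and Peleg~\cite{BKP} and to Khuller
and Sussmann~\cite{KS}. For arbitrary capacities the first constant was obtained by Cygan,
Hajiaghayi and Khuller~\cite{CHK}, and An, Bhaskara and Svensson~\cite{ABS} lowered it to $9$.
The second extension requires only $p$ clients to be served, the others being
\emph{outliers}. Here Charikar et al.~\cite{CKMN} gave a $3$-approximation.

Cygan and Kociumaka~\cite{CK} were the first to handle both extensions at once. We use their
formulation, which distinguishes clients from facilities.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\fullsup\\
\textbf{Input:} Finite sets $\C$ of clients and $\F$ of facilities, a nonnegative symmetric
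function $d$ on pairs from $\C\cup\F$ obeying the triangle inequality, capacities
$L:\F\to\pint$, and $k,p\in\pint$.\\
\textbf{Find:} A set $F\sub\F$ of $k$ open facilities, a set $C\sub\C$ of $p$ served clients,
and an assignment $\phi:C\to F$ that sends at most $L(u)$ clients to each $u\in F$.\\
\textbf{Minimize:} $\max_{v\in C}d(v,\phi(v))$.
\end{minipage}}
\medskip

These are \emph{hard} capacities. With \emph{soft} capacities $F$ may be a multiset, and
every copy of $u$ has capacity $L(u)$.

\subsection{Our results and organization of the paper}

The main theorem of~\cite{CK} gives ratio $25$ for hard and for soft capacities, $23$ for
uniform hard capacities, and $13$ for uniform soft capacities. All four bounds follow from
the theorem we prove.

\begin{theorem}\label{thm:main}
\fullsup\ has a polynomial-time $17$-approximation algorithm, for hard as well as for soft
capacities. For uniform soft capacities it has a polynomial-time $9$-approximation algorithm.
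\end{theorem}

Placing a client and a facility at every point gives the center version.

\begin{corollary}
The same ratios hold for \fullcen.
\end{corollary}

We keep the outline of~\cite{CK}: pass to an unweighted graph
(Section~\ref{sec:thresholding}), solve a linear program in each connected component
(Section~\ref{sec:clustering}), and round. The simplification lies in the two steps that carry
most of the difficulty there.

The first is the treatment of outliers. In~\cite{CK} one guesses a skeleton, a set of
facilities with separation, covering and injection properties, whose existence is shown by
induction through preskeletons. In Section~\ref{sec:prefix} we only sort the facilities by
capacity and discard a suffix. For the right suffix, \emph{every} remaining facility is close
to an open facility of one optimum solution. This leaves us free to choose the cluster centers
afterwards, which is why the ratios improve.

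The second is the rounding. In~\cite{CK} one adds auxiliary facilities, builds a tree instance,
and composes three transfers of the fractional opening. The middle transfer is supplied by the
recursive algorithm that forms the technical core of~\cite{ABS}. In Section~\ref{sec:rounding}
we cut the opening into unit bundles without looking at capacities, and then open facilities by
a maximum-weight matching. A one-paragraph exchange argument shows that this leaves enough
capacity everywhere.

Section~\ref{sec:wrap-up} assembles the algorithm, and Appendix~\ref{app:soft} derives the
bounds for soft capacities.

\subsection{Related facility location work}

The closest work is~\cite{CK}. Besides the outline, we take from it the truncation of capacities
to degrees, the swap of two facilities used in Lemma~\ref{lem:prefix}, the form of
constraint~\eqref{lp:near} (imposed there at skeleton vertices only), the dynamic program, and
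the use of Hall's theorem. Condition~\eqref{eq:transfer} is the inequality in the definition of
a distance-$r$ transfer in~\cite{ABS}. The clustering in Lemma~\ref{lem:bundles} is that of
Khuller and Sussmann~\cite{KS}, also used in~\cite{ABS}, and fractional parts are passed to
parents as in the uniform soft case of~\cite{CK}. All these steps are proved below.

Cutting a fractional solution into unit pieces is a familiar device, see Shmoys and
Tardos~\cite{ST}, who then round by a matching, and Charikar and Li~\cite{CL}, whose word
\emph{bundle} we borrow. Ding et al.~\cite{DHHL} use a related step to turn a multiset of
tentative centers into distinct centers of large total capacity, in a variant with lower bounds
and no limit on the number of centers. What we believe to be new is the statement of
Lemma~\ref{lem:prefix} and the local guarantee for the matching in Lemma~\ref{lem:matching}.

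We know of no earlier simplification of the proof in~\cite{CK}. Ding et al.~\cite{DHHL} extend
its ratios to instances with lower bounds, again using skeletons and tree instances. Goyal and
Jaiswal~\cite{GJ} study the problem in time that is fixed-parameter tractable rather than
polynomial. Recent work of Dabas~\cite{Dabas} on capacitated facility location with outliers
still quotes the ratios $23$ and $25$.

\section{Preliminaries}

We regard $\C$ and $\F$ as disjoint, duplicating points if necessary. We assume that
$1\le p\le|\C|$ and, for hard capacities, that $k\le|\F|$, since other instances are trivial or
infeasible. Idle facilities can be added at the end, so from now on a \emph{solution}
$(C,F,\phi)$ may open \emph{at most} $k$ facilities. We may then assume that $k$ and all
capacities are at most $|\C|$.

For a graph $G$, let $d_G$ be its shortest-path distance, and let
$d_G(u,W)=\min_{w\in W}d_G(u,w)$, which is infinite for $W=\emptyset$. We write $N_G(U)$ for the
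set of neighbors of $U$, and $N^2_G[u]$ for the set of vertices within distance $2$ of $u$.
If $y$ is a vector indexed by facilities, $y(A)$ is its sum over the facilities in $A$.

Linear programs and maximum-weight bipartite matchings can be solved in polynomial time. Apart
from this we need only two classical facts, see e.g.~\cite{Schrijver}.

\begin{fact}[Hall's theorem, deficiency form]\label{fct:hall}
A bipartite graph $B$ with a side $X$ has a matching of size $p$ if and only if
$|N_B(U)|\ge p-|X\sm U|$ for all $U\sub X$.
\end{fact}

\begin{fact}[integrality of bipartite matchings]\label{fct:int}
Let $z$ be a fractional matching in a bipartite graph, i.e.\ a nonnegative function on the edges
whose sum at each vertex is at most $1$. For any edge weights $w$, some matching has weight at
least $\sum_e w_ez_e$.
\end{fact}

\section{Reduction to graphic instances}
\label{sec:thresholding}

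We begin with the threshold method of Hochbaum and Shmoys~\cite{HS}. For a client--facility
distance $\tau$, let $G$ be the bipartite graph joining $v\in\C$ to $u\in\F$ whenever
$d(v,u)\le\tau$. A \emph{distance-$r$ solution} is a solution with $d_G(v,\phi(v))\le r$ for all
$v\in C$. By the triangle inequality its cost is at most $r\tau$.

Suppose that a polynomial-time procedure, given $G$, either returns a distance-$r$ solution or
fails, and that it does not fail when a distance-$1$ solution exists. Run it for all values of
$\tau$ in increasing order and return the first solution found. On a feasible instance this
happens at the latest when $\tau$ equals the optimum, so we have an $r$-approximation.

It remains to give such a procedure for a fixed $G$. Until Appendix~\ref{app:soft}, capacities
are hard.

\section{Finding a prefix}
\label{sec:prefix}

Replace each $L(u)$ by $\min(L(u),\deg_G(u))$. This preserves all distance-$1$ solutions and
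creates no new solutions. Number the facilities $u_1,\ldots,u_m$ so that
$L(u_1)\ge\dots\ge L(u_m)$. Let $\F_j=\{u_1,\ldots,u_j\}$, and let $G_j$ be the subgraph of $G$
induced by $\C\cup\F_j$.

\begin{lemma}\label{lem:prefix}
If a distance-$1$ solution exists, then for some $j$ there is one with $F\sub\F_j$ in which every
facility of $\F_j$ is open or has a common neighbor with an open facility.
\end{lemma}

\begin{proof}
Take a distance-$1$ solution that minimizes the sum of the indices of its open facilities, and
let $u_j$ be the last open facility. Suppose that some $u_i$ with $i<j$ is closed and has no
common neighbor with an open facility. Then no neighbor of $u_i$ is served. The number $c$ of
clients served by $u_j$ satisfies
\[
c\le L(u_j)\le L(u_i)\le\deg_G(u_i).
\]
So we can close $u_j$, drop its clients, and open $u_i$ to serve $c$ of its neighbors. This
decreases the sum of indices, a contradiction.
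\end{proof}

The algorithm tries every $j$.

\section{Clustering}
\label{sec:clustering}

We now relax the solutions described in Lemma~\ref{lem:prefix}, keeping the number of open
facilities in each connected component integral.

\begin{definition}
A \emph{fractional solution} of $H=G_j$ consists of a value $y_u\in[0,1]$ for each $u\in\F_j$
and a value $x_{uv}\ge0$ for each edge $uv$ of $H$, such that
\begin{alignat}{2}
\sum_{u}x_{uv}&\le 1 &\qquad&\text{for all $v\in\C$,}\label{lp:client}\\
\sum_{v}x_{uv}&\le L(u)\,y_u &&\text{for all $u\in\F_j$,}\label{lp:cap}\\
y(N^2_H[u])&\ge 1 &&\text{for all $u\in\F_j$,}\label{lp:near}
\end{alignat}
and moreover $\sum_{uv}x_{uv}\ge p$, $y(\F_j)\le k$, and $y(K)$ is an integer for every connected
component $K$ of $H$.
\end{definition}

The solution from Lemma~\ref{lem:prefix} yields a fractional solution of $G_j$: let $y$ indicate
the open facilities and $x$ the edges used by $\phi$.

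\begin{lemma}\label{lem:dp}
In polynomial time one can find a fractional solution of $G_j$ or determine that there is none.
\end{lemma}

\begin{proof}
Let $K_1,\ldots,K_\ell$ be the components that contain a facility. Each of the constraints
\eqref{lp:client}--\eqref{lp:near} involves a single component. For $q\in\{0,\ldots,k\}$, let
$P_i(q)$ be the maximum of $\sum x_{uv}$ over $K_i$ subject to these constraints, the bounds on
the variables, and $y(K_i)=q$. This is a linear program, and we set $P_i(q)=-\infty$ if it is
infeasible.

We need integers $q_i\ge 0$ with $\sum_iq_i\le k$ and $\sum_iP_i(q_i)\ge p$. They exist exactly
when $D_\ell(k)\ge p$, where
\[
D_0(q)=0,\qquad D_i(q)=\max_{0\le q'\le q}\bigl(D_{i-1}(q-q')+P_i(q')\bigr).
\]
Tracing back the maxima gives the $q_i$, and we combine the optimal solutions of the
corresponding programs.
\end{proof}

\section{Rounding}
\label{sec:rounding}

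This section proves the following lemma.

\begin{lemma}\label{lem:round}
A fractional solution of $G_j$ can be turned into a distance-$17$ solution in polynomial time.
\end{lemma}

Fix a fractional solution $(x,y)$ of $H=G_j$. Section~\ref{ssec:assign} states what is required
of the open facilities, and Sections~\ref{ssec:bundles} and~\ref{ssec:final} find them.

\subsection{Assigning the clients}
\label{ssec:assign}

\begin{lemma}\label{lem:hall}
Let $F$ be a set (for soft capacities, a multiset) of at most $k$ facilities of $\F_j$ such that
\begin{equation}\label{eq:transfer}
\sum_{u\in F\,:\,d_H(u,W)\le r}L(u)\;\ge\;\sum_{u\in W}L(u)\,y_u
\qquad\text{for all $W\sub\F_j$.}
\end{equation}
Then a distance-$(r+1)$ solution opening $F$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Give each member $u$ of $F$ exactly $L(u)$ slots, each adjacent to all clients within distance
$r+1$ of $u$ in $G$. We need a matching of size $p$ between clients and slots. For $U\sub\C$ and
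$W=N_H(U)$, the inequality $\sum x_{uv}\ge p$ and constraints \eqref{lp:client}
and~\eqref{lp:cap} give
\[
p-|\C\sm U|\;\le\;\sum_{v\in U}\sum_{u}x_{uv}\;\le\;\sum_{u\in W}L(u)\,y_u .
\]
A facility with $d_H(u,W)\le r$ has $d_G(u,U)\le r+1$. So by~\eqref{eq:transfer} the right-hand
side is at most the number of slots adjacent to $U$, and Fact~\ref{fct:hall} applies.
\end{proof}

\subsection{Bundles}
\label{ssec:bundles}

Think of $y_u$ as mass located at $u$. We cut the mass into unit \emph{bundles} of small radius.
Below, $c_i$ is the center of bundle $i$, and $z_{iu}$ is the mass that this bundle takes
from $u$.

\begin{lemma}\label{lem:bundles}
Let $t=y(\F_j)$, an integer not exceeding $k$. In polynomial time one can find facilities
$c_1,\ldots,c_t\in\F_j$, not necessarily distinct, and numbers $z_{iu}\ge0$ such that for all
$i\in\{1,\ldots,t\}$ and $u\in\F_j$
\[
\sum_{u'}z_{iu'}=1,\qquad\sum_{i'}z_{i'u}=y_u,\qquad z_{iu}=0\ \text{ unless }\ d_H(c_i,u)\le8 .
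\]
\end{lemma}

\begin{proof}
We treat each component $K$ containing a facility separately. Start with a set $S$ consisting of
one facility of $K$, the root. While some facility $s$ has $d_H(s,S)=6$, add it to $S$, and
choose as its parent an earlier member at distance $6$. The members of $S$ are at least $6$
apart. Since $H$ is bipartite, the vertices of $K$ at even distance from $S$ are exactly its
facilities. At the end they are all within distance $4$ of $S$, for otherwise a shortest path to
$S$ would contain a facility at distance exactly $6$.

Put the mass of each facility of $K$ on the \emph{pile} of a nearest member of $S$. The mass of
$N^2_H[s]$ goes to the pile of $s\in S$, since it is at distance at least $4$ from the other
members. Call this mass the \emph{core} of $s$. By~\eqref{lp:near} it amounts to at least $1$.

Visit the non-root members $s$ of $S$ in reverse order of insertion. Let $\delta<1$ be the
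fractional part of the current size of the pile of $s$, and move $\delta$ units of the core of
$s$ to the pile of its parent. The children of $s$ were visited earlier, so the pile of $s$ has
integral size from now on. As $y(K)$ is an integer, the pile of the root ends with integral size
too.

Mass that was not moved originates within distance $4$ of the owner of its pile, and mass that
was moved originates within distance $2+6=8$. Split each pile of size $n$ into $n$ equal bundles
centered at its owner.
\end{proof}

\subsection{Final rounding}
\label{ssec:final}

Let $B$ be the bipartite graph that joins bundle $i$ to each $u\in\F_j$ with $d_H(c_i,u)\le8$, by
an edge of weight $L(u)$.

\begin{lemma}\label{lem:matching}
The set $F$ of facilities covered by a maximum-weight matching $M$ of $B$
satisfies~\eqref{eq:transfer} with $r=16$.
\end{lemma}

\begin{proof}
Fix $W\sub\F_j$. Let $I=N_B(W)$, and let $M_I$ consist of the edges of $M$ incident to $I$.
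As $y_u\le1$, the numbers $z_{iu}$ with $u\in W$ form a fractional matching between $I$ and $W$,
of weight $\sum_{u\in W}L(u)y_u$. By Fact~\ref{fct:int}, some matching $M'$ between $I$ and $W$
is at least as heavy. The edges of $M\sm M_I$ avoid $I$, and hence also $W$. Therefore
$(M\sm M_I)\cup M'$ is a matching, and the optimality of $M$ gives
\[
\operatorname{weight}(M_I)\;\ge\;\operatorname{weight}(M')\;\ge\;\sum_{u\in W}L(u)\,y_u .
\]
The left-hand side is the total capacity of the facilities covered by $M_I$. These belong to $F$
and lie within distance $8+8$ of $W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Compute the bundles of Lemma~\ref{lem:bundles} and the set $F$ of Lemma~\ref{lem:matching}.
Since $|F|\le t\le k$, Lemma~\ref{lem:hall} applies with $r=16$.
\end{proof}

\section{Wrap-up}
\label{sec:wrap-up}

\begin{theorem}\label{thm:hard}
\fullsup\ with hard capacities has a polynomial-time $17$-approximation algorithm.
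\end{theorem}

\begin{proof}
Given $G$, truncate and sort the capacities as in Section~\ref{sec:prefix}. For $j=1,\ldots,m$,
look for a fractional solution of $G_j$ using Lemma~\ref{lem:dp}. If one is found, round it to a
distance-$17$ solution using Lemma~\ref{lem:round}. If none is found for any $j$, fail. By
Lemma~\ref{lem:prefix} this procedure does not fail when a distance-$1$ solution exists, so the
reduction of Section~\ref{sec:thresholding} completes the proof.
\end{proof}

This includes uniform hard capacities. The remaining claims of Theorem~\ref{thm:main} are
Theorem~\ref{thm:soft} below.

\begin{thebibliography}{99}

\bibitem{ABS}
H.-C. An, A. Bhaskara and O. Svensson.
Centrality of trees for capacitated $k$-center.
arXiv:1304.2983, 2013. Journal version, with C. Chekuri, S. Gupta and V. Madan:
\emph{Mathematical Programming} 154, 2015.

\bibitem{BKP}
J. Bar-Ilan, G. Kortsarz and D. Peleg.
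How to allocate network centers.
\emph{Journal of Algorithms} 15, 1993.

\bibitem{CKMN}
M. Charikar, S. Khuller, D. M. Mount and G. Narasimhan.
Algorithms for facility location problems with outliers.
In \emph{SODA}, 2001.

\bibitem{CL}
M. Charikar and S. Li.
A dependent LP-rounding approach for the $k$-median problem.
In \emph{ICALP}, 2012.

\bibitem{CHK}
M. Cygan, M. Hajiaghayi and S. Khuller.
LP rounding for $k$-centers with non-uniform hard capacities.
In \emph{FOCS}, 2012. arXiv:1208.3054.

\bibitem{CK}
M. Cygan and T. Kociumaka.
Constant factor approximation for capacitated $k$-center with outliers.
In \emph{STACS}, pages 251--262, 2014. arXiv:1401.2874.

\bibitem{Dabas}
R. Dabas.
A constant-factor approximation for capacitated facility location with outliers.
arXiv:2611.04094, 2026.

\bibitem{DHHL}
H. Ding, L. Hu, L. Huang and J. Li.
Capacitated center problems with two-sided bounds and outliers.
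arXiv:1702.07435, 2017.

\bibitem{Gonzalez}
T. F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science} 38, 1985.

\bibitem{GJ}
D. Goyal and R. Jaiswal.
Tight FPT approximation for constrained $k$-center and $k$-supplier.
arXiv:2110.14242, 2021.

\bibitem{HS}
D. S. Hochbaum and D. B. Shmoys.
A unified approach to approximation algorithms for bottleneck problems.
\emph{Journal of the ACM} 33, 1986.

\bibitem{KS}
S. Khuller and Y. J. Sussmann.
The capacitated $k$-center problem.
\emph{SIAM Journal on Discrete Mathematics} 13, 2000.

\bibitem{Schrijver}
A. Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{ST}
D. B. Shmoys and \'E. Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming} 62, 1993.

\end{thebibliography}

\appendix

\section{Soft capacities and uniform capacities}
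\label{app:soft}

\begin{theorem}\label{thm:soft}
\fullsup\ with soft capacities has a polynomial-time $17$-approximation algorithm, and a
polynomial-time $9$-approximation algorithm if the capacities are uniform.
\end{theorem}

\begin{proof}
Replacing each facility by $k$ copies at the same location gives an equivalent instance with hard
capacities. So the first claim follows from Theorem~\ref{thm:hard}.

Now let all capacities equal $\Lambda$. Run the procedure of Theorem~\ref{thm:hard} on the
instance with copies, but stop once the bundles are found. Restore the truncated capacities to
$\Lambda$, which only relaxes~\eqref{lp:cap}, and open the multiset $F=\{c_1,\ldots,c_t\}$.
For every $W\sub\F_j$, Lemma~\ref{lem:bundles} gives
\[
y(W)=\sum_{i}\sum_{u\in W}z_{iu}\le\bigl|\{i: d_H(c_i,W)\le8\}\bigr| .
\]
Multiplied by $\Lambda$, this is~\eqref{eq:transfer} with $r=8$. Lemma~\ref{lem:hall} yields a
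distance-$9$ solution, and the reduction of Section~\ref{sec:thresholding} gives ratio $9$.
\end{proof}

\end{document}
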